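\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\jw}[1]{f^{(#1)}}

\title{Subfactors of arbitrary index whose principal graphs have small norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the bound on the index from the classification of small index subfactors. Among subfactors of any finite index, exactly ten standard invariants have a principal graph $\Gamma$ with $4<\|\Gamma\|^2<5$, and exactly $32$ have $4<\|\Gamma\|^2\le 21/4$. The new step is a classification of the infinite principal graphs with $4<\|\Gamma\|^2<5.4086\ldots$. They come only from the Fuss--Catalan planar algebra $A_3*A_4$ and its dual, and the upper limit is sharp.
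\end{abstract}

\maketitle

\section{Introduction}

A finite index inclusion $N\subset M$ of $\mathrm{II}_1$ factors has two basic measures of size. One is the index $[M:N]$. The other is the squared norm $\|\Gamma\|^2$ of the principal graph, which is the growth rate of the dimensions of the higher relative commutants. Always $\|\Gamma\|^2\le [M:N]$. Equality holds when $\Gamma$ is finite, and in general it characterizes amenability of the standard invariant \cite{Pop94}. The two numbers can be far apart: Temperley--Lieb has $\|\Gamma\|^2=4$ at every index above $4$.

Continuing work of Haagerup \cite{Haa}, Morrison and Snyder \cite{MS} began the proof, completed in \cite{MPPS,IJMS,PT,Han}, that ten subfactor planar algebras besides Temperley--Lieb have index in $(4,5)$. There are seven more at index $5$ \cite{IMPPS}, and Afzaly, Morrison and Penneys found fifteen more in $(5,21/4]$ \cite{AMP}. These counts omit the graphs $A_\infty$ and $A_{-\infty,\infty}$, which have norm $2$. We show that the same list appears if one bounds only the norm of the graph.

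\begin{thm}\label{thm:list}
Among all finite index subfactors, there are exactly $32$ standard invariants with $4<\|\Gamma\|^2\le 21/4$.
\begin{itemize}
\item Ten have $\|\Gamma\|^2<5$: the Haagerup, extended Haagerup, Asaeda--Haagerup and $3311$ planar algebras with their duals, and the $2221$ planar algebra with its complex conjugate.
\item Nine have $\|\Gamma\|^2=5$: the seven subgroup planar algebras of index $5$, and the Fuss--Catalan planar algebra $A_3*A_4$, of index $3+\sqrt5$, with its dual.
\item Thirteen have $\|\Gamma\|^2>5$: the finite depth planar algebras with index in $(5,21/4]$ listed in \cite{AMP}.
\end{itemize}
\end{thm}

We assume neither irreducibility, extremality nor amenability. For finite $\Gamma$ this is the known classification, so the content of the theorem is about infinite graphs. For those we can go further. Let $\Lambda=5.4086\ldots$ be the largest root of $5t^3-38t^2+60t-4$.

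\begin{thm}\label{thm:main}
If a finite index subfactor has an infinite principal graph with $4<\|\Gamma\|^2<\Lambda$, then its standard invariant is $A_3*A_4$ or its dual, and $\|\Gamma\|^2=5$. The constant $\Lambda$ cannot be increased, since $A_3*A_5$ has an infinite principal graph with $\|\Gamma\|^2=\Lambda$.
\end{thm}

Thus $4$, $5$ and $\Lambda$ are the three smallest squared norms of infinite principal graphs. Most of the work goes into the following statement, which holds uniformly in the index and the supertransitivity.

\begin{thm}\label{thm:super}
If an irreducible subfactor has supertransitivity at least $2$, infinite depth, and $\Gamma\ne A_\infty$, then $\|\Gamma\|^2\ge 5.41$.
\end{thm}

Parts of the earlier classification already ignore the index. The odometer of \cite{MS} uses only graph norms, and its five remaining weeds were dealt with at all indices in \cite{MPPS,IJMS}. The index does enter in the $1$-supertransitive case and for three quadruple point weeds \cite[\S5, \S6.3.2]{MS}. Popa's stability theorem \cite{Pop95,BP} excludes graphs which end in infinite unbranched tails. Our proof of Theorem \ref{thm:main} enumerates no graphs. It shows that a non-Temperley--Lieb element forces side edges to appear, at a definite density, along some long geodesic of $\Gamma$.

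Several ideas are borrowed. Lemma \ref{lem:cross} is modelled on Terwilliger's diameter bound for distance-regular graphs \cite{Ter}. The three-dimensional space in \S\ref{sec:triple} underlies the triple point obstructions of Ocneanu, Jones and Penneys \cite{Haa,Jon,Pen}. Lemma \ref{lem:geodesic} uses Brooks' comparison of growth with spectrum \cite{Bro}. In \S\ref{sec:one} we use Liu's virtual normalizers in the manner of \cite{LMP}.

\section{Estimating principal graphs}

\subsection{Notation and background}

Let $X={}_NL^2(M)_M$. We write tensor products by juxtaposition, and write $X$ for $X$ or $\overline X$ as the context requires. The vertices of $\Gamma$ are the simple $N$--$N$ and $N$--$M$ bimodules generated by $X$, and $\dim\Hom(W,VX)$ edges join $V$ to $W$. Edges are always counted with multiplicity. We write $A$ for the adjacency operator and $*$ for the root.

With $\cP_k=\End(X^k)$ we have $\|\Gamma\|^2=\lim(\dim\cP_k)^{1/k}$. The dual graph has the same norm, and it is finite exactly when $\Gamma$ is. The graph of a planar subalgebra has norm at most $\|\Gamma\|$, and if it is finite then so is $\Gamma$.

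The depth of $V$ is $|V|$. The neighbours of $V$ at depths $|V|-1$ and $|V|+1$ are its \emph{parents} and \emph{children}. A \emph{geodesic} is a path along which the depth increases.

When $N\subset M$ is irreducible, $\cP$ is a spherical planar algebra. We then write $d$ for dimension, $\delta=d(X)=[M:N]^{1/2}$, and $\Tr$, $\Tr_L$, $\Tr_R$ for the unnormalized trace and the partial traces closing the leftmost or rightmost strand. The Jones--Wenzl projection $\jw k$, in either shading, has trace $[k+1]$, where $[2]=\delta$. For an edge $e$ from $V$ to $W$ put $t(e)=d(W)/d(V)$. Let
\[
b(V)=\sum_{e\text{ to a child}}t(e),\qquad c(V)=\sum_{e\text{ to a parent}}t(e),
\qquad\text{so that}\qquad b(V)+c(V)=\delta .
\]

\subsection{Slopes}

Throughout, $\lambda=\sqrt{5.41}=2.3259\ldots$, and $p=1.7566\ldots$ satisfies $p+p^{-1}=\lambda$. Suppose $\|\Gamma\|<\lambda$. Then $s=\sum_{k\ge0}\lambda^{-k}A^k1_*$ is a positive function with $As\le\lambda s$. Call $s(W)/s(V)$ the \emph{slope} of an edge directed from $V$ to $W$. The slopes of the edges leaving a vertex sum to at most $\lambda$, so every slope is at least $1/\lambda$.

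\begin{lem}\label{lem:slope}
A directed edge has slope at least $1/p$, unless it begins a path through bivalent vertices which ends at a univalent vertex.
\end{lem}
\begin{proof}
Continue the edge through bivalent vertices for as long as possible. Successive slopes satisfy $r_i\ge 1/(\lambda-r_{i+1})$. The map $r\mapsto1/(\lambda-r)$ is increasing and fixes $1/p$, and the iterates of $0$ converge to $1/p$. This settles the case of an infinite path. If the path reaches a vertex of degree at least $3$, its last slope is at least $1/(\lambda-2/\lambda)\ge 1/p$, and we induct backwards.
\end{proof}

\begin{lem}\label{lem:reducible}
If $N\subset M$ is reducible and $\|\Gamma\|>2$, then $\|\Gamma\|\ge\lambda$.
\end{lem}
\begin{proof}
If $X$ is a sum of two invertible bimodules, then every vertex is bivalent and $\|\Gamma\|=2$. So $X=X_1\oplus X_2$ with both summands nonzero and $X_1$ not invertible. Colour the edges $1$ and $2$ accordingly. Every vertex meets both colours. Every edge of colour $1$ meets another one, since $VX_1=W$ and $W\overline{X_1}=V$ would make $X_1$ invertible.

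Suppose $\|\Gamma\|<\lambda$, and let $\mu$ be the infimum of the slopes of colour $2$. Every slope of colour $1$ is at least $m=1/(\lambda-\mu)$. If only one edge of colour $1$ leaves $V$, its other end has a further edge of each colour, so its slope is at least $1/(\lambda-\mu-m)=m/(1-m^2)$. Hence the slopes of colour $1$ leaving any vertex sum to at least $\Sigma$, where either $\Sigma=2m$, or $m<1$ and $\Sigma=m/(1-m^2)$. It follows that $\mu\ge1/(\lambda-\Sigma)$, that is,
\[
(\lambda-1/m)(\lambda-\Sigma)\ge1,
\]
with both factors positive. If $\Sigma=2m$, the product is at most $(\lambda-\sqrt2)^2<1$. In the other case the inequality reads $\lambda^2m-(\lambda^2-1)m^3\ge\lambda$. Maximizing over $m$ gives $4\lambda^4\ge27(\lambda^2-1)$, which is false for $\lambda^2=5.41$.
\end{proof}

\subsection{Free compositions}\label{sec:free}

For $3\le m\le\infty$, let $A_m$ also denote a Temperley--Lieb planar algebra with principal graph $A_m$. If an irreducible subfactor has an intermediate subfactor, then $\cP$ contains the Fuss--Catalan planar algebra $A_m*A_{m'}$, where $m$ and $m'$ are determined by the two indices \cite{BJ97}.

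The $k$-box space of $A_m*A_{m'}$ has dimension $\tau((yy')^k)$. Here $y$ and $y'$ are free, and their moments count loops based at the ends of $A_m$ and $A_{m'}$ \cite{BJfree,TW}. They act on the span of the alternating words in even vertices by nonnegative matrices whose entries increase with $m$ and $m'$. So the graph norm of $A_m*A_{m'}$ is symmetric and non-decreasing in $m$ and $m'$.

\begin{lem}\label{lem:free}
The squared graph norms of $A_3*A_4$, $A_3*A_5$ and $A_4*A_4$ are $5$, $\Lambda$ and $3+2\sqrt2$.
\end{lem}
\begin{proof}
Let $\psi_m(z)=\sum_{k\ge1}\tau(y^k)z^k$. For $m=3,4,5$, the function $\psi_m(1/w)$ is
\[
\frac1{w-2},\qquad\frac{w-1}{w^2-3w+1},\qquad\frac{w-2}{(w-1)(w-3)}.
\]
For $u>0$, let $w_m(u)$ be the solution of $\psi_m(1/w)=u$ to the right of the poles. By multiplicativity of the $S$-transform \cite{VDN}, the series $\psi(z)=\sum_{k\ge1}\tau((yy')^k)z^k$ has inverse $\chi=1/\theta$, where $\theta(u)=w_m(u)w_{m'}(u)\,u/(1+u)$. In terms of $w=w_{m'}(u)$, the three functions $\theta$ are
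\[
w+1+\frac1{w-2},\qquad w+1+\frac{w-1}{w^2-3w+1},\qquad w+1+\frac2{w-2}.
\]
Each is strictly convex on the range of $w_{m'}$. The minima are at $w=3$, at the root $w=3.4811\ldots$ of $w^3-5w^2+5w+1$, and at $w=2+\sqrt2$. The minimum values are $5$, $\Lambda$ and $3+2\sqrt2$.

The inverse of $\chi$ continues analytically along $[0,\max\chi)$, so by Pringsheim's theorem the radius of convergence $R$ of $\psi$ is at least $\max\chi$. The identity $\chi(\psi(z))=z$ holds on $[0,R)$, so $R\le\max\chi$. Thus the squared norm $1/R$ equals $\min\theta$.
\end{proof}

Evaluating the second function at $w=7/2$ shows that $\Lambda<5.41$.

\section{Obstructions}

In this section and the next, $N\subset M$ satisfies the hypotheses of Theorem \ref{thm:super}. If $\delta\le 2$, an infinite principal graph is $A_\infty$, $A_{-\infty,\infty}$ or $D_\infty$, so here $\delta>2$. Let $n\ge3$ be least such that $\jw n$ is not simple. It is the same for both shadings.

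The simple summands of the two projections $\jw n$ are called \emph{labels}. They form two \emph{families}, one for each shading. Duality preserves each family if $n$ is even and exchanges them if $n$ is odd. A label $a$ has \emph{weight} $D(a)=d(a)/[n]$. Counted with multiplicity, a family has at least two members, and their weights sum to
\[
S=\frac{[n+1]}{[n]}\le\frac{[4]}{[3]}.
\]
We set
\[
x=\delta^2,\qquad y_0=\frac{x(x-2)}{x-1},\qquad\text{so that}\qquad\delta S\le y_0 .
\]

\subsection{The crossing inequality}

\begin{lem}\label{lem:cross}
Let $F=\jw k$ with $1\le k\le n-1$, and suppose a geodesic of length $k$ runs from $V$ to $U$. Let $h\in\End(XFX)$ be positive, and assume the following.
\begin{enumerate}
\item $\Tr_R(h)$ acts as a scalar $\alpha$ on $\jw{k+1}\subset XF$, and $\Tr_L(h)$ acts as a scalar $\beta$ on $\jw{k+1}\subset FX$.
\item $1_W\otimes h$ annihilates $\Hom(U',WXFX)$ for every parent $W$ of $V$ and every child $U'$ of $U$.
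\end{enumerate}
Then $\alpha\,c(V)+\beta\,b(U)\le\Tr(h)/d(F)$.
\end{lem}
\begin{proof}
A geodesic of length $j$ from $V_0$ to $V_j$ gives an isometry $V_j\to V_0X^j$. Its range lies in $V_0\jw j$, because $V_j$ does not occur in $V_0X^{j-2}$. In particular we have an isometry $\gamma\colon U\to VF$.

Represent the edges at $V$ by orthonormal bases of isometries $e\colon V\to WX$, and the edges at $U$ by isometries $e'\colon U'\to UX$. Thus $t(e)=d(W)/d(V)$ and $t(e')=d(U')/d(U)$. Put
\[
\eta=(e\otimes1_{FX})(\gamma\otimes1_X)e',\qquad \mu(e,e')=t(e)t(e')\,\eta^*(1_W\otimes h)\eta\ \ge0 .
\]
By Frobenius reciprocity, summing over all edges at a vertex closes a strand:
\begin{align*}
\sum_{e'}t(e')\,e'^*ge'&=\Tr_R(g)&&\text{for }g\in\End(UX),\\
\sum_e t(e)\,(e\otimes1)^*(1_W\otimes g)(e\otimes 1)&=1_V\otimes\Tr_L(g)&&\text{for }g\in\End(XFX).
\end{align*}
If $e$ leads to a parent, then $e$ and $\gamma$ form a geodesic, so $\sum_{e'}\mu(e,e')=\alpha t(e)$. Likewise $\sum_e\mu(e,e')=\beta t(e')$ if $e'$ leads to a child. The sum over all pairs is $\Tr_R\Tr_L(h)=\Tr(h)/d(F)$. By (2), $\mu(e,e')=0$ when $e$ leads to a parent and $e'$ to a child. The inequality follows.
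\end{proof}

\subsection{Labels along geodesics}

We say that a label $a$ \emph{occurs from $W$ to $U$} if $|U|=|W|+n$ and $U\subset Wa$. Whenever a geodesic of length $n$ runs from $W$ to $U$, some label occurs.

\begin{lem}\label{lem:occurs}
If $a$ occurs from $W$ to $U$, then $c(U)\ge1/D(a)$ and $b(W)\ge1/D(a)$.
\end{lem}
\begin{proof}
Let $Y=\jw{n-1}$, and regard $a$ as a projection in $\End(YX)$. Then $\Tr_R(a)=D(a)1_Y$. Choose a projection $E\le1_W\otimes a$ with range isomorphic to $U$, and let $g=\Tr_R(E)\in\End(WY)$. We have $0\le g\le D(a)$ and $\Tr(g)=d(U)$.

The map $g$ factors through $UX$. A simple object common to $UX$ and $WY$ has depth at most $|W|+n-1$, so it is a parent of $U$. Hence the support of $g$ has dimension at most $c(U)d(U)$, and $d(U)\le D(a)c(U)d(U)$.

For the second bound, apply the same argument to $W\subset U\overline a$. A simple object common to $WX$ and $U\jw{n-1}$ is a child of $W$.
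\end{proof}

\begin{lem}\label{lem:missing}
Suppose a geodesic of length $n-2$ runs from $V\ne *$ to $U$. Let $a$ be a label in the family which can be tensored with the parents of $V$. If $a$ does not occur from any parent of $V$ to any child of $U$, then $c(U)\ge c(V)+1/\delta$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:cross} with $F=\jw{n-2}$ and with $h$ a projection onto $a\subset\jw n$. Both partial traces equal $D(a)\jw{n-1}$, so
\[
c(V)+b(U)\le\frac{[n]}{[n-1]}=\delta-\frac{[n-2]}{[n-1]}\le\delta-\frac1\delta.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:balance}
If $D_{\min}$ and $D_{\max}$ are the least and greatest weights in a family, then
$1/D_{\min}+1/D_{\max}\le\delta$.
\end{lem}
\begin{proof}
Let $a$ have weight $D_{\min}$. Since $\Gamma$ is infinite and locally finite, it contains an infinite geodesic $V_0,V_1,\dots$ starting at $*$.

Suppose $n$ is even and $a$ never occurs from a vertex of depth at least $n$. By Lemma \ref{lem:missing}, $c(V_{i+n-2})\ge c(V_i)+1/\delta$ for all large $i$ of one parity. This contradicts $c\le\delta$. If $n$ is odd and neither $a$ nor $\overline a$ occurs from such a vertex, the same inequality holds for all large $i$, with the same contradiction. For odd $n$ the two families have the same weights, so we may replace $a$ by $\overline a$ if necessary.

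Thus $a$ occurs from some $W$ with $|W|\ge n$, and $b(W)\ge1/D_{\min}$. Some label $a'$ occurs from an ancestor of $W$ to $W$. Then $\overline{a'}$ is in the family of $a$, so $c(W)\ge1/D(a')\ge1/D_{\max}$. Add the two bounds.
\end{proof}

\subsection{Triple points}\label{sec:triple}

\begin{prop}\label{prop:six}
We have $x\ge6$.
\end{prop}
\begin{proof}
Suppose $x<6$, so that $\delta S\le y_0<24/5$. If a family has at least three members, then Lemma \ref{lem:balance} and Cauchy--Schwarz give
\[
\delta S\ge(1/D_{\min}+1/D_{\max})(2D_{\min}+D_{\max})\ge(1+\sqrt2)^2,
\]
which is impossible. If $\jw n\cong a\oplus a$, then $a$ has a child in the principal or dual graph, since these graphs are infinite. That graph then contains a path with edge multiplicities $1,1,2,1$, whose norm is $\sqrt6>\delta$. So each family consists of two non-isomorphic labels.

Let $Y$ and $Y'$ be $\jw{n-1}$ in opposite shadings, and let $H=\Hom(Y',XYX)$ with inner product $T_1^*T_2$. Write $XY=\jw{n-2}\oplus P\oplus Q$. Then $H$ has an orthonormal basis $u_0,u_P,u_Q$, where $u_0$ factors through $\jw{n-2}X$, and $u_a$ factors through $aX$. For $T=\sum T_au_a$, comparing traces shows that $\Tr_R(TT^*)$ acts on the label $a$ as $|T_a|^2/D(a)$.

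The Temperley--Lieb subspace $H_0\subset H$ is spanned by $u_0$ and a unit vector $l\perp u_0$. As $\Tr_R(ll^*)$ is Temperley--Lieb, it is a multiple of $\jw n$. Put $\pi_a=D(a)/S$. After adjusting phases,
\[
l=\sqrt{\pi_P}\,u_P+\sqrt{\pi_Q}\,u_Q,\qquad\text{and}\qquad v=\sqrt{\pi_Q}\,u_P-\sqrt{\pi_P}\,u_Q\quad\text{spans }H_0^\perp .
\]
Let $\kappa=1/(4\pi_P\pi_Q)$. Suppose $T=v+T_0$, where $T_0\in H_0$ and $l^*T_0=(\pi_P-\pi_Q)\sqrt\kappa$, a number of modulus $\sqrt{\kappa-1}$. Then $|T_a|^2=\kappa\pi_a$ for $a=P,Q$. So $\Tr_R(TT^*)$ acts on $\jw n$ as $\kappa/S$.

Decomposing $YX$ in place of $XY$ gives a unit vector $l'\in H_0$, and a number $\kappa'$ attached to the other family. For a suitable value of $l'^*T_0$, of modulus $\sqrt{\kappa'-1}$, the partial trace $\Tr_L(TT^*)$ acts on $\jw n$ as $\kappa'/S$.

To impose both conditions we compute $|l^*l'|$. Let $E$ project $XY$ onto $\jw{n-2}$, and let $E'$ project $YX$ onto $\jw n$. Taking partial traces gives
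\[
\Tr((E\otimes1)(1\otimes E'))=[n-1][n+1]/[n].
\]
The only simple object common to $\jw{n-2}X$ and $X\jw n$ is $Y'$, and $u_0\perp v$, so this trace also equals $[n]\,|u_0^*l'|^2$. Hence $|l^*l'|^2=1-|u_0^*l'|^2=1/[n]^2$. We can therefore choose $T_0$ satisfying both conditions, with
\[
\|T_0\|^2\le\frac{K}{1-1/[n]},\qquad K=\kappa+\kappa'-2 .
\]

Apply Lemma \ref{lem:cross} with $F=Y$ and $h=TT^*$. Condition (2) holds because $|U'|=|W|+n+1$, so that $U'\not\subset WY'$. For every geodesic of length $n-1$ from $V$ to $U$, we obtain
\begin{equation}\label{eq:triple}
\kappa\,c(V)+\kappa'\,b(U)\le S\Big(1+\frac{K[n]}{[n]-1}\Big).
\end{equation}
Changing the parity of $V$ exchanges $\kappa$ and $\kappa'$. If $n$ is odd then $\kappa=\kappa'$, and if $n$ is even then $V$ and $U$ have opposite parity. So when we average \eqref{eq:triple} along an infinite geodesic, $b$ and $c$ receive the same coefficient at each vertex. The left side averages to $(\kappa+\kappa')\delta/2=(1+K/2)\delta$.

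Multiply by $\delta$, and use $\delta S\le y_0$ and $[n]\ge x-1$. This gives $(1+K/2)x\le y_0+Kx$, that is, $K\ge2/(x-1)$. On the other hand, Lemma \ref{lem:balance} says that $4\kappa/S\le\delta$, and likewise for $\kappa'$. So $K\le y_0/2-2$. Together these give $4\le x^2-6x+4$, contradicting $x<6$.
\end{proof}

\subsection{Isolated edges}

Let $\xi$ be the larger root of $\xi^2=y_0(\xi-1)$, and put $D=\xi/\delta$. Since $x\ge6$, we have $y_0\ge24/5$ and hence $\xi>10/3$. Moreover
\begin{equation}\label{eq:xi}
x>\xi=x-2-\frac1{x-1}-\frac1{\xi-1}\ge x-2-\frac23\ge\frac56(x-2).
\end{equation}
Call an edge from $U$ to a child $U'$ \emph{isolated} if it is the only edge from $U$ to a child, and also the only edge from $U'$ to a parent.

\begin{lem}\label{lem:cost}
If $|U|\ge n$, then $c(U)\ge1/D$. If $|U|\ge2n$ and an isolated edge runs from $U$ to a child, then $c(U)\ge1/D+1/\delta$.
\end{lem}
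\begin{proof}
In either family, put $\xi_1=\delta D_{\max}$. Then $\delta D_{\min}\le y_0-\xi_1$, and Lemma \ref{lem:balance} gives $1/\xi_1+1/(y_0-\xi_1)\le1$. Thus $\xi_1\le\xi$, and the first claim follows from Lemma \ref{lem:occurs}.

For the second claim, let $U'$ be the child, and let $V$ be an ancestor of $U$ at distance $n-2$. Take a label $a$ of least weight in the family which can be tensored with the parents of $V$. If $a$ does not occur from a parent of $V$ to $U'$, use Lemma \ref{lem:missing} and the bound $c(V)\ge1/D$. If it does occur, then
\[
b(U)=1/c(U')\le D(a)\le S/2<\delta/2 .
\]
In that case $c(U)>\delta/2$, and $\delta/2\ge1/D+1/\delta$ because $x/2\ge x/\xi+1$.
\end{proof}

\section{Following a geodesic}

We now prove Theorem \ref{thm:super}. Assume for a contradiction that $\|\Gamma\|<\lambda$. By Proposition \ref{prop:six} we have $\delta>\lambda$. So we may define $z>1$ and $c_0<\delta/2$ by
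\[
z+z^{-1}=\frac{2\delta}{\lambda},\qquad c_0=\frac{\lambda}{2z}.\qquad\text{Then}\qquad c_0(\delta-c_0)=\frac{\lambda^2}4 .
\]

A \emph{leg} is a path from a vertex of degree at least $3$, called its \emph{base}, through bivalent vertices, to a univalent vertex other than $*$. Along a leg the depth increases, and the dimension decreases since $\delta>2$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting all legs, keeping their bases. Every ancestor of a vertex of $\Gamma'$ lies in $\Gamma'$. Put $\omega(U)=1/(\lambda-\lambda^{-1})$ if $U$ is the base of a leg, and $\omega(U)=1/\lambda$ otherwise.

\begin{lem}\label{lem:geodesic}
For infinitely many $k$ there is a geodesic $*=U_0,U_1,\dots,U_k$ in $\Gamma'$ with
\[
\prod_{i=1}^k c(U_i)\,\lambda\omega(U_i)\le c_0^k .
\]
\end{lem}
\begin{proof}
Let $A'$ be the adjacency operator of $\Gamma'$. Every slope is at least $1/\lambda$, so $A's\le s/\omega$ on $\Gamma'$. By Schur's test, $B=\omega^{1/2}A'\omega^{1/2}$ has norm at most $1$.

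Write $B=B_++B_+^*$, where $B_+$ raises depth. Conjugating by the diagonal unitary $e^{i\varphi|U|}$ shows that $\|e^{i\varphi}B_++e^{-i\varphi}B_+^*\|\le1$ for all real $\varphi$. So $B_+$ has numerical radius at most $1/2$. The power inequality for the numerical radius \cite{Pea} gives $\|B_+^k\|\le2^{1-k}$.

Iterating the definition of $c$, for $U\in\Gamma'$ at depth $k$ we have
\[
d(U)=\sum\ \prod_{i=1}^kc(U_i)^{-1},
\]
where the sum is over geodesics from $*$ to $U$. Suppose the lemma fails. Then for large $k$ each term is at most $(2z)^k\prod_{i=1}^k\omega(U_i)$. Hence $d(U)\le C(2z)^k(B_+^k1_*)(U)$ for a constant $C$. The sum of $d(U)^2$ over the vertices of $\Gamma'$ at depth $k$ is therefore $O(z^{2k})$. The same holds for $\Gamma$: each base carries at most five legs, and a vertex on a leg is deeper than its base and has smaller dimension.

So for $r>z$, the function $\phi(U)=d(U)r^{-|U|}$ is square summable. Using $Ad=\delta d$, we find
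\[
\|\phi\|^2=\frac{r+r^{-1}}\delta\sum_{\text{edges }VW}\phi(V)\phi(W)=\frac{r+r^{-1}}{2\delta}\,\langle A\phi,\phi\rangle .
\]
Letting $r$ decrease to $z$ gives $\|\Gamma\|\ge\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Take a long geodesic as in Lemma \ref{lem:geodesic}. Among the indices $2n\le i\le k-2$, let $I$ count those for which the edge $U_iU_{i+1}$ is isolated. Let $L$ count those for which $U_i$ is the base of a leg. These two possibilities are exclusive. Let $J=k-I-L+O(1)$ count the remaining indices. Here and below, $O(1)$ is independent of $k$. Put
\[
\alpha=\log(\lambda/p)=0.2806\ldots,\qquad\beta=-\log(1-\lambda^{-2})=0.2043\ldots,
\]
and let $u=1+D/\delta$, so that $1<u<2$.

First, Lemma \ref{lem:cost} gives $c(U_i)\ge1/D$ for $i\ge n$, and $c(U_i)\ge u/D$ at the indices counted by $I$. By Lemma \ref{lem:geodesic},
\begin{equation}\label{eq:upper}
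I\log u+L\beta\le k\log(c_0D)+O(1).
\end{equation}

Next, for $0<i<k$, let $\sigma_i$ be the sum of the slopes of the edges leaving $U_i$ other than the two edges of the geodesic. Then
\[
2\sqrt{s(U_{i-1})s(U_{i+1})}\le s(U_{i-1})+s(U_{i+1})\le(\lambda-\sigma_i)s(U_i).
\]
On multiplying these inequalities, the values of $s$ cancel except for two slopes at the ends. We get
\[
\prod_i(1-\sigma_i/\lambda)\ge\lambda^{-1}(2/\lambda)^{k-1}.
\]
Also $1-\sigma_i/\lambda\le\prod(1-r/\lambda)$, where $r$ runs over the slopes making up $\sigma_i$.

Each index counted by $L$ supplies a side edge of slope at least $1/\lambda$, and so a factor of at most $e^{-\beta}$. Each index counted by $J$ supplies a further edge from $U_i$ to a child, or a further edge from $U_{i+1}$ to a parent. This edge leaves a vertex of degree at least $3$ and does not begin a leg. Nor does it begin a path through bivalent vertices to $*$, since such a path would have to cross the branch point at depth $n-1$. By Lemma \ref{lem:slope}, it supplies a factor of at most $1-1/(p\lambda)=e^{-\alpha}$. Different indices supply different directed edges. Therefore $J\alpha+L\beta\le k\log(\lambda/2)+O(1)$, or equivalently
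\[
I\alpha+L(\alpha-\beta)\ge k\log(2/p)-O(1).
\]
Since $\log(2/p)=0.1297\ldots$, dividing by $\alpha$ yields
\begin{equation}\label{eq:lower}
I+0.28\,L\ge0.46\,k-O(1).
\end{equation}

Now $0.28\log u<0.28\log 2<\beta$. So \eqref{eq:upper} and \eqref{eq:lower} give $c_0D\ge u^{0.46}$ in the limit $k\to\infty$. As $2^{0.46}>11/8$, concavity gives $u^{0.46}\ge1+\frac38(u-1)$. Hence
\[
c_0\ge c_1:=\frac1D+\frac3{8\delta}.
\]
Finally, use $c_0<\delta/2$, the identity $x(\xi-1)/\xi^2=(x-1)/(x-2)$, and \eqref{eq:xi}:
\begin{align*}
\frac{\lambda^2}4\ge c_1(\delta-c_1)&=\frac{x(\xi-1)}{\xi^2}+\frac38-\frac3{4\xi}-\frac9{64x}\\
&\ge\frac{11}8+\frac1{10(x-2)}-\frac9{64x}>\frac{11}8-\frac1{24x}>1.368 .
\end{align*}
But $\lambda^2/4=1.3525$.
\end{proof}

\section{$1$-supertransitive subfactors}\label{sec:one}

We need two published results.

The first is due to Liu \cite{Liu16}, and we use it in the form stated in \cite{LMP}. Suppose the edges between depths $1$ and $2$ are simple. If a vertex at depth $2$ has dimension greater than $1$ and shares no child with another vertex at depth $2$, then $\cP$ is Temperley--Lieb or there is an intermediate subfactor.

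The second is due to Bisch, Jones and Liu \cite{BJ00,BJ03,BJL}. A subfactor planar algebra generated by one non-Temperley--Lieb $2$-box, whose $3$-box space has dimension at most $14$, is one of the following:
\begin{itemize}
\item a Fuss--Catalan planar algebra;
\item one of three finite depth planar algebras, coming from $\mathbb Z_3$, from $\mathbb Z_2\subset\mathbb Z_5\rtimes\mathbb Z_2$, and from quantum $SO(3)$;
\item a planar algebra coming from quantum $Sp(4)$.
\end{itemize}
Those in the last family have finite depth at roots of unity. Otherwise they have the principal graph of the vector representation of $Sp(4)$, whose norm is $4$.

\begin{prop}\label{prop:one}
Suppose $N\subset M$ is irreducible, $\dim\cP_2\ge3$, there is no intermediate subfactor, and $\Gamma$ is infinite. Then $\|\Gamma\|^2>5.41$.
\end{prop}
\begin{proof}
Suppose there is a multiple edge between depths $1$ and $2$. If it is a double edge to the only vertex at depth $2$, then $\Gamma$ contains a path with multiplicities $1,2,1$, whose norm is $1+\sqrt2$. Otherwise $\|A1_X\|^2\ge6$. So we may assume that there are $m\ge2$ vertices at depth $2$, each joined to $X$ by a simple edge.

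The invertible summands of $X\overline X$ form a group $G$, and $N\subset N\rtimes G\subset M$. Since $\Gamma$ is infinite, $N\rtimes G\neq M$, so $G$ is trivial. By Liu's theorem, every vertex at depth $2$ shares a child with another.

For $Z$ at depth $3$, let $m_Z$ count the edges from $Z$ to its parents, and put $\nu=\sum m_Z^2$. Compress $A^2$ to the span of the unit vectors $1_X$ and $\nu^{-1/2}\sum m_Z1_Z$. By Cauchy--Schwarz, the resulting matrix is entrywise at least
\[
\begin{pmatrix}m+1&\sqrt\nu\\ \sqrt\nu&\nu/m\end{pmatrix}.
\]
If $m\ge3$, then either some $m_Z$ is at least $3$ or two of them are at least $2$. Then $\nu\ge8$, and the matrix has norm greater than $6$. If $m=2$ and $\nu\ge6$, its norm is at least $3+\sqrt6>5.44$.

In the remaining case, $\dim\cP_2=3$ and $\dim\cP_3=9+\nu\le14$. Consider the planar subalgebra generated by $\cP_2$. It is not Fuss--Catalan, because there is no intermediate subfactor, and it does not have finite depth. So its principal graph has norm $4$, and $\|\Gamma\|\ge4$.
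\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be infinite with $4<\|\Gamma\|^2<\Lambda$, and recall that $\Lambda<5.41$. By Lemma \ref{lem:reducible} the subfactor is irreducible. By Theorem \ref{thm:super} it has $\dim\cP_2\ge3$. By Proposition \ref{prop:one} it has an intermediate subfactor, so $\cP$ contains some $A_m*A_{m'}$.

If $m=m'=3$, the index is $4$, which is impossible. If $m,m'\ge4$, or if one of them is at least $5$, then $\|\Gamma\|^2\ge\Lambda$ by Lemma \ref{lem:free} and monotonicity. So $\{m,m'\}=\{3,4\}$. Liu \cite{Liu15} proved that, up to duality, an irreducible composition of an $A_3$ and an $A_4$ subfactor has one of four standard invariants: three of finite depth, and $A_3*A_4$. This proves the classification, and $\|\Gamma\|^2=5$ by Lemma \ref{lem:free}.

The planar algebra $A_3*A_5$ comes from a subfactor of index $6$ \cite{BJ97,Pop95}. Its graph has squared norm $\Lambda\ne6$, so it is infinite.
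\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
If $\Gamma$ is finite, then $\|\Gamma\|^2$ is the index. By the classifications recalled in the introduction, there are ten such standard invariants with index in $(4,5)$, and seven with index $5$. Of the fifteen with index in $(5,21/4]$, all have finite depth except $A_3*A_4$ and its dual \cite{AMP}. If $\Gamma$ is infinite, Theorem \ref{thm:main} gives exactly these two, with $\|\Gamma\|^2=5$.
\end{proof}

\section{Future directions}

Theorem \ref{thm:main} reduces the classification by graph norm below $\Lambda$ to the classification of finite depth subfactors by index. We have not carried out the latter between $21/4$ and $\Lambda$. Any progress on it extends Theorem \ref{thm:list} at once.

For infinite graphs, the next natural limit is $3+2\sqrt2$, the squared norm for $A_4*A_4$. We expect that an irreducible infinite depth subfactor with $4<\|\Gamma\|^2<3+2\sqrt2$ must have an intermediate subfactor. We have not proved this. The constant $5.41$ in Theorem \ref{thm:super} is not optimal, and our argument loses information by using a single bound $D$ for both families of labels. A complete list beyond $\Lambda$ would also have to include compositions of $A_3$ with $A_m$ for $m\ge5$, and reducible subfactors.

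\end{document}
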